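\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{obs}[theorem]{Observation}
\newcommand{\Sn}{\mathcal{S}_n}
\newcommand{\F}{\mathbb{F}}

\title{Codes Exponentially Beyond the Gilbert--Varshamov Bound\\ at Small Relative Distance in Ulam Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A(n,t+1)$ be the size of a largest set of permutations on $[n]$ whose pairwise Ulam distances exceed $t$. The Singleton and Gilbert--Varshamov bounds place this number between $(n-t)!/\binom nt$ and $(n-t)!$. In this paper, we show that there are absolute constants $c,\delta_0>0$ such that for all $1\le t\le\delta_0n$,
\[
A(n,t+1)\ \ge\ (n-t)!\Big/\binom nt^{1-c}.
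\]

Thus, at every small constant relative distance, optimal Ulam codes are exponentially larger than the greedy and random constructions guarantee. For $t=n^{\alpha}$ and every $0\le\alpha<1$, the leading term of the redundancy drops below the Gilbert--Varshamov value. Our codes are not explicit.

Previously, Wang, Nguyen, Chee, and Vu [arXiv'24] had improved the Gilbert--Varshamov bound in the Ulam metric by a factor of $\Omega(\log n)$ for constant $t$.
\end{abstract}

\section{Introduction}

Codes whose codewords are permutations go back to Slepian \cite{Sle65}, and they have been studied intensively since their use in Flash memory was proposed \cite{JMSB09}. When an error moves or deletes a symbol, the relevant metric is the Ulam metric.

Two permutations on $[n]$ are at Ulam distance at most $t$ exactly when they share a subsequence of length $n-t$. We write $A(n,d)$ for the largest size of a \emph{code} of distance $d$, that is, a set of permutations on $[n]$ with pairwise Ulam distance at least $d$. The codes of distance $t+1$ are precisely those that correct $t$ deletions. The \emph{redundancy} of a code $S$ is $\log(n!/|S|)$.

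Farnoud, Skachek, and Milenkovic \cite{FSM13} proved that
\begin{equation}\label{eq:classical}
\frac{(n-t)!}{\binom nt}\ \le\ A(n,t+1)\ \le\ (n-t)!.
\end{equation}
The upper bound is the Singleton bound. The lower bound is the Gilbert--Varshamov (GV) bound, which comes from greedy choice or, up to a constant factor, from random sampling. It has served as the benchmark for constructions. For instance, Goldenberg, Habib, and Karthik~C.~S.\ \cite{GHK24} built explicit codes of positive rate with relative distance approaching $1$, and asked whether the parameters of random codes can be matched.

The two sides of \eqref{eq:classical} are far apart. For $t=\delta n$ they give the same rate $1-\delta$ when normalized by $\log n!$, but the code sizes differ exponentially in $n$. For $t=n^{\alpha}$ with $\alpha<1$, they disagree on the leading term of the redundancy. So is the benchmark the right one? In other words, is the loss of $\binom nt$ necessary, up to lower order terms in the exponent?

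\subsection{Our Contribution}

We show that it is not, for all distances up to a small constant fraction of the length.

\begin{theorem}\label{thm:main}
There is an absolute constant $m_0$ such that for all integers $t\ge1$ and $n\ge m_0t$,
\[
A(n,t+1)\ \ge\ \frac{(n-t)!}{\binom nt^{1-c}},\qquad\text{where } c=\frac1{300}.
\]
If in addition $t\ge n^{4/5}$, then one can take $c=\frac1{108}$.
\end{theorem}

Two special cases are as follows.
\begin{itemize}
\item For $t=\lfloor\delta n\rfloor$ with $0<\delta\le1/m_0$, the GV bound is exceeded by a factor of $2^{(h(\delta)/108-o(1))n}$, where $h$ is the binary entropy function. The fraction of the gap in \eqref{eq:classical} that is closed, on a logarithmic scale, does not shrink as $\delta\to0$.
\item For $t=n^{\alpha+o(1)}$ with $0\le\alpha<1$, the optimal redundancy is at most $\left(2-\alpha-\frac{1-\alpha}{300}+o(1)\right)t\log n$. The GV bound gives the coefficient $2-\alpha$.
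\end{itemize}
Theorem~\ref{thm:main} is an existence result, and $m_0$ is very large. It does not determine the true power of $\binom nt$.

To motivate the construction, recall that the GV argument charges each codeword for its entire ball of radius $t$. We first build a small \emph{core code} whose balls of radius $t$ overlap heavily. We then take many copies of it, each with the symbols renamed at random. Since a copy excludes less space per codeword than isolated codewords do, more codewords fit.

In the core code, the symbols have colors, and the colors of a codeword spell a fixed pattern, apart from many well-separated \emph{defects}. Moving $t$ symbols typically just adds $2t$ defects. The result does not reveal which defects are new, and this is the source of the overlap.

The pattern also gives each symbol an address. Moving a symbol usually changes only its own address. So about $t$ parity checks on the vector of addresses should suffice, and they cost $t\log n$ bits, as in the Singleton bound. The difficulty is that several moves at the same place can also shift symbols that were not moved. The checks must tolerate $\Theta(t)$ such shifts, and for large $t$ we cannot afford $\log n$ bits for each. We therefore split the address into digits over growing alphabets, and protect each digit with an algebraic geometry code. The digits are themselves synchronization strings. Once every symbol is known to keep its first few digits, very few shifts remain possible, and so the next digit is cheap to protect.

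\subsection{Related Works}

Levenshtein \cite{Lev92} showed that $A(n,2)=(n-1)!$. G\"olo\u{g}lu, Lember, Riet, and Skachek \cite{GLRS15} gave further bounds, which show that the Singleton bound is not always attained. The work closest to ours is by Wang, Nguyen, Chee, and Vu \cite{WNCV24}, who proved $A(n,t+1)=\Omega_t(n!\log n/n^{2t})$ for constant $t$, using the triangle-counting method of Jiang and Vardy \cite{JV04}. For binary strings and constant $t\ge2$, Alon, Bourla, Graham, He, and Kravitz \cite{ABGHK24} gained a factor of $\log n$ over the GV bound. En Gad \cite{EnG26} recently gained a factor of $n^{1-o(1)}$ for strings over every fixed alphabet.

We use several known ideas. Applying a Hamming metric code to a vector indexed by the symbols of the permutation appears in \cite{WNCV24}, where one move changes three coordinates. Strings without large self-matchings, and their use in reducing edit errors to Hamming errors, are due to Haeupler and Shahrasbi \cite{HS21}. Our parity checks come from the curves with which Tsfasman, Vl\u{a}du\c{t}, and Zink \cite{TVZ82} beat the GV bound in the Hamming metric. Randomizing such checks coordinate by coordinate is in the spirit of Thommesen \cite{Tho83}. Hashing first and then removing the surviving conflicts is a common scheme (see \cite{EnG26}), and averaging over translates of a code goes back to the Bassalygo--Elias argument \cite{Bas65}.

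\section{Notations}

We write $[n]=\{1,\ldots,n\}$, and logarithms are in base $2$. The set $\Sn$ consists of the permutations on $[n]$, viewed as strings, and $d_U$ is the Ulam distance. Renaming the symbols by a bijection $g$ of $[n]$ sends $\pi$ to a permutation $g\pi$ and preserves $d_U$.

Throughout, $m:=n/t$ is at least a sufficiently large absolute constant $m_0$, and all constants in $O(\cdot)$ are absolute. We write $x\lesssim y$ if $x\le2^{O(t)}y$. Note that this notation absorbs sums with $O(t^2)$ terms. We repeatedly use the bound
\begin{equation}\label{eq:binom}
\binom Ni\ \le\ \left(\frac Nt\right)^i\frac{t^i}{i!}\ \le\ e^t\left(\frac Nt\right)^i .
\end{equation}
Let $W:=(nm)^t$. Since $\binom nt\ge m^t$ and $n!/(n-t)!\ge(n/2)^t$, the GV bound satisfies
\begin{equation}\label{eq:gv}
(n-t)!\Big/\binom nt\ \lesssim\ n!/W .
\end{equation}

A \emph{self-matching} of a string $f$ inside an interval $I$ of indices is a list of pairs $(a_1,b_1),\ldots,(a_k,b_k)\in I^2$ such that $a_1<\cdots<a_k$, $b_1<\cdots<b_k$, and for every $i$, we have $a_i\ne b_i$ and $f(a_i)=f(b_i)$. Its size is $k$. We call $f$ \emph{$\varepsilon$-rigid} if every self-matching inside every interval $I$ has size at most $\varepsilon|I|$.

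A \emph{$d$-check} is a matrix with $n$ columns, any $d$ of which are linearly independent.

\section{Construction of the Code}\label{sec:construction}

In this section, we define the set from which the core code is drawn and the hash function that selects it. We need two ingredients. Both are known, and we justify the forms stated here in Section~\ref{sec:ingredients}.

\begin{claim}\label{claim:rigid}
For all positive integers $N$ and $p$, there is a $4p^{-1/5}$-rigid string $f\colon[N]\to[p]$.
\end{claim}

\begin{claim}\label{claim:checks}
Let $1\le d\le n$. For every prime $Q\ge n$, there is a $d$-check over $\F_Q$ with $d$ rows. For every prime $p$, there is a $d$-check over $\F_{p^2}$ with $d+g$ rows, where $0\le g=O(n/p+1)$.
\end{claim}

Fix a prime $p_1\in[m\log m,\,2m\log m]$, and set
\[
\gamma:=\begin{cases}1/5&\text{if }n<p_1^4,\\ 1/3&\text{if }n\ge p_1^4,\end{cases}
\qquad \eta:=\frac\gamma6,\qquad \sigma:=\frac{(1+\eta)\gamma}2,\qquad
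P:=\lceil m^{\eta}\rceil,\qquad D:=\left\lceil \frac nP\right\rceil .
\]
Since $m$ is large, we have $1000\le P\le\sqrt m$ and $t\le D\le2n/P$.

\subsection{Layouts and Placements}

Let $\Lambda:=[2n+1]$ be the set of \emph{positions}. Even positions are \emph{slots} and odd positions are \emph{gaps}. Two positions are \emph{near} if they differ by at most $100$. In particular, every position is near itself.

Using Claim~\ref{claim:rigid}, fix a $\frac1{10}$-rigid string $s\colon[n]\to[40^5]$. Give slot $2u$ the \emph{color} $(u\bmod P,\,s(u))$. There are $O(P)$ possible colors, and each is given to at most $D$ slots. Distinct slots that are near each other have different colors, and the string of slot colors is $\frac1{10}$-rigid.

A \emph{layout} consists of a set of slots, called \emph{holes}, and a set of gaps, called \emph{extras}, with a color assigned to each extra. Holes and extras are together called \emph{defects}. We require the following.
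\begin{itemize}
\item No two distinct defects are near each other.
\item No extra has the color of a slot near it.
\end{itemize}
The \emph{occupied} positions of a layout are its extras and the slots that are not holes. Their colors, read from left to right, form the \emph{word} of the layout. Let $a(h,e)$ be the number of layouts with $h$ holes and $e$ extras. We call a layout \emph{standard} if $h=e=D$, in which case its word has length $n$. Since $P\ge1000$, standard layouts exist.

Fix a coloring $\chi$ of the symbols in $[n]$, to be chosen in Claim~\ref{claim:nbhd}. A \emph{placement} is a bijection $\lambda$ from $[n]$ to the occupied positions of a standard layout, such that $\lambda(b)$ has color $\chi(b)$ for every symbol $b$. A placement determines its layout. Listing the symbols in increasing order of $\lambda$ gives a permutation $\pi_\lambda$. We denote the set of placements by $X$.

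\subsection{Digits}

Next, we define \emph{digits} $f_i\colon\Lambda\to\F_{Q_i}$ for $i\in[k+1]$, which together determine a position.

If $n<p_1^4$, we take $k=0$, a prime $Q_1\in[2n+1,4n+2]$, and any injective $f_1$.

Now suppose that $n\ge p_1^4$. Starting from $p_1$, choose primes $p_{i+1}\in[p_i^2,2p_i^2]$, and stop at the first $k\ge1$ with $p_k\ge(\log n)^5$. For $i\in[k]$, let
\[
Q_i:=p_i^2,\qquad S_i:=\left\lceil\frac{S_{i-1}}{p_i^2-p_i}\right\rceil,\qquad\text{where }S_0:=2n+1 .
\]
Suppose that $f_1,\ldots,f_{i-1}$ have been defined, and that each \emph{class} of positions on which they are all constant has size at most $S_{i-1}$. Take a $4p_i^{-1/5}$-rigid string $\Lambda\to[p_i]$, and split each class into at most $p_i$ parts according to this string. Cut each part into pieces of size $S_i$ and at most one smaller piece. A class yields at most $S_{i-1}/S_i+p_i\le Q_i$ pieces. Let $f_i$ give the pieces of each class distinct names in $\F_{Q_i}$. The tuple $(f_1,\ldots,f_i)$ determines the rigid string that we used, and so
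\begin{equation}\label{eq:rigid}
\text{the string }(f_1,\ldots,f_i)\text{ on }\Lambda\text{ is }4p_i^{-1/5}\text{-rigid for every }i\in[k].
\end{equation}
Finally, choose a prime $p_{k+1}\in[\sqrt{S_k},2\sqrt{S_k}]$, set $Q_{k+1}:=p_{k+1}^2$, and let $f_{k+1}$ be injective on each remaining class.

\subsection{The Hash Function}

Let $J_1:=\lfloor\gamma t\rfloor$, and let $J_{i+1}:=\lfloor808\,t\,p_i^{-1/5}\rfloor$ for $i\in[k]$. Let $M_i$ be a $(t+J_i)$-check over $\F_{Q_i}$ with $t+J_i+g_i$ rows, as given by Claim~\ref{claim:checks} (so $g_1=0$ if $k=0$). For a placement $\lambda$, write $f_i\lambda:=(f_i(\lambda(b)))_{b\in[n]}\in\F_{Q_i}^n$.

Choose the following independently and uniformly at random: an $n\times n$ diagonal matrix $G$ with nonzero diagonal entries in $\F_{Q_1}$, and for each $i\ge2$, a function $R_i\colon\F_{Q_1}^n\to\F_{Q_i}^{t+J_i+g_i}$. The \emph{hash} of $\lambda$ is $H(\lambda):=(H_1(\lambda),\ldots,H_{k+1}(\lambda))$, where
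\[
H_1(\lambda):=M_1G\,(f_1\lambda),\qquad H_i(\lambda):=M_i\,(f_i\lambda)+R_i(f_1\lambda)\quad\text{for }i\ge2 .
\]
The core code will consist of the permutations $\pi_\lambda$ for suitable placements with a common hash value. The final code will be a subset of a union of renamed copies of the core code.

\section{Parameters of the Code}\label{sec:params}

In this section, we prove Theorem~\ref{thm:main}. We first deduce it from the following three claims.

\begin{claim}\label{claim:core}
For every coloring $\chi$ with $X\ne\emptyset$, there is a code $C\subseteq\{\pi_\lambda:\lambda\in X\}$ of distance $t+1$ with
\[
|X|/|C|\ \lesssim\ W\,m^{-\gamma t}(\log m)^t .
\]
\end{claim}

\begin{claim}\label{claim:nbhd}
There are a coloring $\chi$ with $X\neq\emptyset$ and a set $N\subseteq\Sn$ with the following properties.
\begin{itemize}
\item $|N|/|X|\lesssim P^{3t}(m/P^2)^{\sigma t}$.
\item For every $\lambda\in X$, the number of $\pi\notin N$ with $d_U(\pi_\lambda,\pi)\le t$ is $\lesssim WP^{-\sigma t}$.
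\end{itemize}
\end{claim}

\begin{claim}\label{claim:pack}
Let $C$ be a nonempty code of distance $t+1$, and let $N\subseteq\Sn$. Suppose that for every $x\in C$, at most $\Delta$ permutations $y\notin N$ satisfy $d_U(x,y)\le t$. Then
\[
A(n,t+1)\ \ge\ \frac{n!}{4\left(|N|/|C|+\Delta\right)} .
\]
\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\chi$ and $N$ from Claim~\ref{claim:nbhd}, and $C$ from Claim~\ref{claim:core}. Let $c:=\gamma^2/12$. Our choice of $\eta$ and $\sigma$ gives
\[
\eta\sigma=c(1+\eta)\qquad\text{and}\qquad-\gamma+3\eta+(1-2\eta)\sigma=-c(1+2\eta).
\]
Hence Claim~\ref{claim:pack} applies with $\Delta\lesssim Wm^{-c(1+\eta)t}$ and $|N|/|C|\lesssim Wm^{-c(1+2\eta)t}(\log m)^t$. By \eqref{eq:binom} and \eqref{eq:gv}, there is an absolute constant $K$ such that
\[
A(n,t+1)\ \ge\ \frac{(n-t)!}{\binom nt}\cdot\binom nt^{c}\cdot\left(\frac{m^{c\eta}}{K\log m}\right)^t .
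\]
The last factor is at least $1$ if $m_0$ is large enough. We have $c=\frac1{300}$ when $\gamma=\frac15$, and $c=\frac1{108}$ when $\gamma=\frac13$. If $t\ge n^{4/5}$, then $n\ge m^5\ge p_1^4$, and so $\gamma=\frac13$.
\end{proof}

\subsection{Conflicts between Placements}

Two distinct placements $\lambda,\lambda'$ \emph{conflict} if $d_U(\pi_\lambda,\pi_{\lambda'})\le t$. For each conflicting pair, fix a common subsequence of length exactly $n-t$. The $t$ symbols outside it are \emph{moved}. A symbol $b$ in it is \emph{fixed} if $\lambda(b)=\lambda'(b)$, and \emph{shifted} otherwise. Let $j=j(\lambda,\lambda')$ be the number of shifted symbols. Then $\lambda$ and $\lambda'$ differ on at most $t+j$ symbols.

Removing the positions of the fixed symbols from $\Lambda$ leaves a collection of maximal intervals. We call such an interval \emph{active} if it contains a position occupied under $\lambda$ or $\lambda'$. A shifted symbol is on the same side of each fixed symbol in both placements, so its two positions lie in the same active interval. For an active interval $I$, let $j_I$ be the number of shifted symbols in it, and let
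\[
r_I:=|\{b\text{ moved}:\lambda(b)\in I\}|+|\{b\text{ moved}:\lambda'(b)\in I\}| .
\]
Thus $\sum_Ij_I=j$ and $\sum_Ir_I=2t$.

\begin{obs}\label{obs:active}
Every active interval $I$ satisfies $j_I\le r_I-1$ and $|I|\le101\,r_I$. Consequently, there are at most $2t-j$ active intervals, and their total length is at most $202t$.
\end{obs}

\begin{proof}
Let $\ell:=|I|$. First suppose that $\ell\le101$, so that all positions of $I$ are near each other. The two positions of a shifted symbol in $I$ have the same color. They cannot both be slots, as distinct near slots have different colors. They cannot be a slot and a gap, as no extra has the color of a slot near it. So both are gaps. Each layout has at most one defect in $I$, and hence $j_I\le1$.

If $j_I=0$, then $r_I\ge1$ because $I$ is active. If $j_I=1$, take a slot between the two gaps of the shifted symbol. In both layouts this slot is near an extra, so it is occupied in both. Its occupants are neither fixed nor shifted, and thus $r_I\ge2$. Both inequalities follow.

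Now suppose that $\ell\ge102$. Each layout has at most $\lceil\ell/101\rceil\le\ell/50$ defects in $I$. The shifted symbols whose two positions are slots form a self-matching of the slot colors, so there are at most $(\ell+1)/20\le0.06\ell$ of them in $I$. Every other shifted symbol sits on an extra of one of the two layouts. Therefore $j_I\le0.1\ell$. Each placement occupies at least $(\ell-1)/2-\ell/50\ge0.47\ell$ positions of $I$, all of them with moved or shifted symbols. So $r_I\ge2(0.47-0.1)\ell=0.74\ell$, and both inequalities follow again.

The last sentence is obtained by summing over $I$.
\end{proof}

We deduce that conflicts with many shifted symbols are rare.

\begin{obs}\label{obs:count}
For every placement $\lambda$, the number of placements $\lambda'$ that conflict with $\lambda$ and have $j\ge\gamma t$ is $\lesssim Wm^{-\gamma t}$.
\end{obs}

\begin{proof}
We describe $\lambda'$ by the following data, which we count using Observation~\ref{obs:active}.
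\begin{itemize}
\item The left endpoints of the active intervals. There are at most $(2-\gamma)t$ of them, so by \eqref{eq:binom} the number of choices is $\lesssim m^{(2-\gamma)t}$.
\item The lengths of the active intervals. These sum to at most $202t$, which gives $2^{O(t)}$ choices.
\item For each position in an active interval and each of $\lambda,\lambda'$, whether the position holds a moved symbol, a shifted symbol, or nothing. This gives $2^{O(t)}$ choices.
\item The order of the moved symbols under $\lambda'$. This gives $t!\le t^t$ choices.
\end{itemize}
Given $\lambda$, these data determine $\lambda'$, because the symbols outside the active intervals are fixed and the shifted symbols keep their relative order. Finally, $t^tm^{2t}=W$.
\end{proof}

\subsection{Size of the Core Code}

We first check that the higher digits cost almost nothing beyond their first $t$ rows.

\begin{obs}\label{obs:range}
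We have $n\le\prod_iQ_i=O(n)$, and the number of possible hash values is $\lesssim n^tQ_1^{J_1}$.
\end{obs}

\begin{proof}
This is immediate if $k=0$, so suppose that $n\ge p_1^4$. Since the digits determine a position, $\prod_iQ_i\ge n$.

If $k=1$, then $\prod_{i\le k}Q_i=p_1^2\le\sqrt n$. If $k>1$, then $p_k<2(\log n)^{10}$, and so $\prod_{i\le k}Q_i\le p_k^4\le\sqrt n$, as $n\ge m_0$. In both cases, $S_i\ge\sqrt n\ge p_i$ for all $i\in[k]$, and $p_{k+1}\ge n^{1/4}\ge p_1$. From $S_i-1<S_{i-1}/(p_i^2-p_i)$ we get $Q_iS_i\le(1-1/p_i)^{-2}S_{i-1}$. Since $\sum_i1/p_i=O(1)$ and $Q_{k+1}\le4S_k$, it follows that $\prod_iQ_i=O(n)$.

The number of possible hash values is $\prod_iQ_i^{t+J_i+g_i}$, so two estimates remain. First, since $p_{i+1}\in[p_i^2,2p_i^2]$ for $i<k$ and $p_k^{1/5}\ge\log n$,
\[
\sum_{i=1}^kJ_{i+1}\log Q_{i+1}\ \le\ O(t)\left(\sum_{i<k}\frac{\log p_i}{p_i^{1/5}}+\frac{\log n}{p_k^{1/5}}\right)=O(t).
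\]
Second, using also $p_{k+1}\ge p_1\ge m\log m$ and $t=n/m\ge n^{3/4}$,
\[
\sum_{i=1}^{k+1}g_i\log Q_i\ \le\ O\!\left(\sum_{i=1}^{k+1}\frac{n\log p_i}{p_i}+\log n\right)=O\!\left(\frac{n\log p_1}{p_1}+\log n\right)=O(t).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:core}]
Let $\lambda,\lambda'$ conflict. We bound the probability that $H(\lambda)=H(\lambda')$ in three cases.

\emph{Case 1: $f_1\lambda=f_1\lambda'$.} Let $i\ge2$ be the least index with $f_i\lambda\ne f_i\lambda'$. It exists because $\lambda\neq\lambda'$. The shifted symbols of each active interval form a self-matching of $(f_1,\ldots,f_{i-1})$ inside that interval. By \eqref{eq:rigid} and Observation~\ref{obs:active}, we have $j\le4p_{i-1}^{-1/5}\cdot202t$, that is, $j\le J_i$. So $f_i\lambda-f_i\lambda'$ is a nonzero vector of weight at most $t+J_i$, and $M_i$ does not map it to zero. The terms $R_i(f_1\lambda)$ and $R_i(f_1\lambda')$ are equal, and hence $H_i(\lambda)\ne H_i(\lambda')$.

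\emph{Case 2: $f_1\lambda\ne f_1\lambda'$ and $j\le J_1$.} The vector $z:=f_1\lambda-f_1\lambda'$ is nonzero and has weight at most $t+J_1$. The same holds for $Gz$, and hence $H_1(\lambda)\ne H_1(\lambda')$.

\emph{Case 3: $f_1\lambda\ne f_1\lambda'$ and $j>J_1$.} As in Case 2, the hashes differ unless $z$ has more than $t+J_1$ nonzero coordinates. Choose $t+J_1$ of these, and condition on the entries of $G$ at all other coordinates. The chosen columns of $M_1$ are independent, so at most one value of the remaining entries gives $M_1Gz=0$. Moreover, each $R_i$ is evaluated at two different points. Therefore
\[
\Pr[H(\lambda)=H(\lambda')]\ \le\ (Q_1-1)^{-(t+J_1)}\prod_{i\ge2}Q_i^{-t}\ \lesssim\ n^{-t}Q_1^{-J_1}.
\]

Let $U:=m^{(1-\gamma)t}(\log m)^t$. We have $Q_1=O((m\log m)^4)$ when $\gamma=\frac15$, and $Q_1=O((m\log m)^2)$ when $\gamma=\frac13$. In both cases, $Q_1^{J_1}\lesssim U$.

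Consider the graph on $X$ that joins conflicting placements with equal hashes. Only Case 3 produces edges, and there $j>\gamma t$. By Observation~\ref{obs:count}, every vertex has expected degree $\lesssim UQ_1^{-J_1}$. Fix $H$ for which the average degree obeys this bound. By Tur\'an's theorem, there is an independent set $Y$ with
\[
|X|/|Y|\ \lesssim\ 1+UQ_1^{-J_1}\ \lesssim\ UQ_1^{-J_1}.
\]
Keep the placements in $Y$ with the most popular hash value. No two of them conflict, so their permutations are distinct and form a code $C$ of distance $t+1$. By Observation~\ref{obs:range}, we have $|X|/|C|\lesssim n^tU=Wm^{-\gamma t}(\log m)^t$.
\end{proof}

\subsection{Neighborhood of the Core Code}

\begin{proof}[Proof of Claim~\ref{claim:nbhd}]
Think of each occupied position of a standard layout as holding a letter, namely its color. We allow a gap to hold a list of letters. A \emph{script} deletes $t$ letters from left to right, and then reinserts them in the same order, each at some place in the list of some gap. Its \emph{output} is the resulting word of length $n$. An insertion has at most $(n+1)+D+t\le3n$ places to choose from. If the letters carry the symbols of a placement $\lambda$, then every permutation within distance $t$ of $\pi_\lambda$ is produced by some script.

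While running a script, we maintain a \emph{clean layout}, which starts as the given layout.
\begin{itemize}
\item A deletion is \emph{clean} if its position is not near any defect of the current clean layout. The position is then a slot, and we add it as a hole.
\item An insertion is \emph{clean} if its gap is near neither a defect of the current clean layout nor a slot of the inserted color. We then add the gap as an extra of that color.
\end{itemize}
All other steps are \emph{dirty}, and they leave the clean layout unchanged. The clean layout always meets the two requirements on layouts, and it has at most $2D+2t\le4D$ defects. So only $O(D)$ positions are near its defects. We call a script \emph{tame} if it has at most $\sigma t$ dirty steps.

\medskip\noindent\emph{Few scripts are not tame.} Fix the starting layout, and count the scripts with $i$ dirty deletions and $i'$ dirty insertions. Choose the clean deletions first and then the dirty ones. By \eqref{eq:binom}, the number of choices is at most
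\[
\binom n{t-i}\binom{O(D)}i\ \lesssim\ m^tP^{-i}.
\]
Each color is given to at most $D$ slots, and the gaps hold at most $D+t$ letters in total. So at any moment, only $O(D)$ places make the next insertion dirty. The number of choices for the insertions is therefore at most $2^t(3n)^{t-i'}O(D)^{i'}\lesssim n^tP^{-i'}$. Summing over $i+i'>\sigma t$, the number of scripts that are not tame is $\lesssim WP^{-\sigma t}$.

\medskip\noindent\emph{Tame scripts have few outputs.} Let $T$ be the set of outputs of all tame scripts on all standard layouts. Removing a defect from a layout leaves a layout. Double counting thus gives, for $h,e\ge D$,
\[
a(h+1,e)\le\frac{n}{h+1}\,a(h,e)\le P\cdot a(h,e),\qquad
a(h,e+1)\le\frac{O(nP)}{e+1}\,a(h,e)\le O(P^2)\cdot a(h,e).
\]
The output of a script with $i$ dirty deletions and $i'$ dirty insertions is determined by the following data.
\begin{itemize}
\item The final clean layout. The number of choices is $a(D+t-i,D+t-i')\lesssim a(D,D)\,P^{t-i}P^{2(t-i')}$. Let $Z$ be the set of $O(D)$ positions near its defects.
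\item The positions of the dirty deletions. They lie in $Z$, so the number of choices is $\lesssim(m/P)^i$.
\item The letters inserted by dirty steps, listed from left to right. For each, we record whether its gap is in $Z$, and whether it lies before or after the extra of the clean layout in that gap (if that letter is present). This gives $2^{O(t)}$ choices. Say that $i_1$ of the letters are in $Z$ and $i_2$ are not. By \eqref{eq:binom}, the multisets of gaps of these two groups have $\lesssim(m/P)^{i_1}$ and $\lesssim m^{i_2}$ choices. A letter in $Z$ has $O(P)$ possible colors. A letter outside $Z$ has the color of a slot near it, and so it has $O(1)$ possible colors. In all, the number of choices is $\lesssim m^{i'}$.
\end{itemize}
The product of these bounds is $a(D,D)\,P^{3t}(m/P^2)^{i+i'}$. Since $m\ge P^2$, we obtain
\[
|T|/a(D,D)\ \lesssim\ P^{3t}(m/P^2)^{\sigma t}.
\]

\medskip\noindent\emph{Choosing the coloring.} The \emph{composition} of a word lists the number of occurrences of each color, and scripts preserve it. For a composition $\nu$, let $a_\nu$ be the number of standard layouts whose word has composition $\nu$, and let $T_\nu$ be the set of words in $T$ with composition $\nu$. By averaging, some $\nu$ has $a_\nu>0$ and $|T_\nu|/a_\nu\le|T|/a(D,D)$.

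Let $\chi$ color the symbols with this composition. Let $N$ be the set of permutations whose string of colors lies in $T_\nu$. If $F$ is the product of the factorials of the entries of $\nu$, then $|X|=a_\nu F$ and $|N|=|T_\nu|F$. This proves the first property. A permutation outside $N$ within distance $t$ of $\pi_\lambda$ is produced by a script that is not tame, and this proves the second.
\end{proof}

\subsection{Packing Copies of the Core Code}

\begin{proof}[Proof of Claim~\ref{claim:pack}]
Let $B:=|N|+\Delta|C|$. We have $B\ge1$, because a codeword either lies in $N$ or forces $\Delta\ge1$. Select each of the $n!$ renamings $g$ independently with probability $\frac1{2B}$. For a selected $g$ and $x\in C$, call the pair $(g,x)$ \emph{bad} if some selected $g'\ne g$ satisfies one of the following conditions, and \emph{good} otherwise.
\begin{itemize}
\item $gx\in g'N$.
\item $gy\in g'C$ for some $y\notin N$ with $d_U(x,y)\le t$.
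\end{itemize}
Exactly one renaming takes a given permutation to another given permutation. So $|N|$ renamings $g'$ satisfy the first condition, and at most $\Delta|C|$ satisfy the second. Given that $g$ is selected, the pair $(g,x)$ is thus bad with probability at most $\frac12$. Hence some outcome has at least $n!\,|C|/(4B)$ good pairs.

It remains to show that distinct good pairs $(g,x)$ and $(g',x')$ satisfy $d_U(gx,g'x')>t$. Suppose otherwise. Since $C$ has distance $t+1$, we must have $g\ne g'$. The permutation $y:=g^{-1}g'x'$ is within distance $t$ of $x$. If $y\in N$, then $g'x'\in gN$, and $(g',x')$ is bad. If $y\notin N$, then $gy\in g'C$ shows that $(g,x)$ is bad. Both cases are contradictions.
\end{proof}

\section{Construction of the Ingredients}\label{sec:ingredients}

Claim~\ref{claim:rigid} is a weak form of the existence of synchronization strings, and we follow the local lemma approach of \cite{HS21}.

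\begin{proof}[Proof of Claim~\ref{claim:rigid}]
Let $\varepsilon:=4p^{-1/5}$. We may assume that $\varepsilon<1$. Choose $f$ uniformly at random, and set $\beta:=\varepsilon^3/16$. For an interval $I$, let $k_I:=\lceil\varepsilon|I|\rceil$, and let $E_I$ be the event that $f$ has a self-matching of size $k_I$ inside $I$.

The map $a_i\mapsto b_i$ of a candidate self-matching is increasing and has no fixed point. So its pairs form disjoint paths, and all its equalities hold with probability $p^{-k_I}$. Thus
\[
\Pr[E_I]\ \le\ \binom{|I|}{k_I}^2p^{-k_I}\ \le\ \left(\frac{e^2}{\varepsilon^2p}\right)^{k_I}\ \le\ \left(\frac\beta e\right)^{k_I}.
\]
The event $E_I$ depends only on $f|_I$. At most $|I|\ell$ intervals of length $\ell$ meet $I$. For each $r\ge1$, at most $2/\varepsilon$ lengths $\ell$ have $\lceil\varepsilon\ell\rceil=r$, and each of them is at most $r/\varepsilon$. Therefore
\[
\sum_{I'\cap I\ne\emptyset}\beta^{k_{I'}}\ \le\ \frac{2|I|}{\varepsilon^2}\sum_{r\ge1}r\beta^r\ \le\ \frac{4\beta|I|}{\varepsilon^2}\ \le\ \frac{k_I}4,
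\]
and so $\prod_{I'\cap I\ne\emptyset}(1-\beta^{k_{I'}})\ge e^{-k_I}$. The Lov\'asz local lemma, with weights $\beta^{k_I}$, gives a string $f$ that avoids every $E_I$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:checks}]
For the first part, take a Vandermonde matrix.

For the second part, we use the following result \cite{Iha81,TVZ82}. For distinct primes $p$ and $\ell$, the modular curve $X_0(\ell)$ over $\F_{p^2}$ has genus $g\le(\ell+1)/12$ and at least $(p-1)(\ell+1)/12$ rational points. By Bertrand's postulate, we can choose $\ell=O(n/p+1)$ so that the curve has distinct rational points $z_0,z_1,\ldots,z_n$.

By the Riemann--Roch theorem, the space $L((d+2g-1)z_0)$ has dimension $d+g$. Its subspace of functions vanishing at any $d$ given points among $z_1,\ldots,z_n$ has dimension $g$. So evaluating a basis of this space at $z_1,\ldots,z_n$ gives a $d$-check with $d+g$ rows.
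\end{proof}

\section{Conclusion}

We showed that the GV bound in the Ulam metric can be improved by a fixed power of $\binom nt$, for every $t$ up to a small constant fraction of $n$.

The main question left open is whether the whole factor can be removed, that is, whether $A(n,t+1)=(n-t)!/\binom nt^{o(1)}$ for $t=o(n)$. Our argument also needs $n/t$ to be large, and it says nothing about relative distance $\frac12$, for example. Finally, it would be interesting to attain the bound of Theorem~\ref{thm:main} with polynomial time encoding and decoding.

\begin{thebibliography}{WNCV24}

\bibitem[ABG$^+$24]{ABGHK24}
N.~Alon, G.~Bourla, B.~Graham, X.~He, and N.~Kravitz.
Logarithmically larger deletion codes of all distances.
\emph{IEEE Transactions on Information Theory}, 70, 2024.

\bibitem[Bas65]{Bas65}
L.~A. Bassalygo.
New upper bounds for error correcting codes.
\emph{Problemy Peredachi Informatsii}, 1(4), 1965.

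\bibitem[EnG26]{EnG26}
E.~En Gad.
Polynomially larger deletion codes by linear hashing of substring counts.
arXiv:2609.19493, 2026.

\bibitem[FSM13]{FSM13}
F.~Farnoud, V.~Skachek, and O.~Milenkovic.
Error-correction in flash memories via codes in the Ulam metric.
\emph{IEEE Transactions on Information Theory}, 59, 2013.

\bibitem[GHK24]{GHK24}
E.~Goldenberg, M.~Habib, and Karthik C.~S.
Explicit good codes approaching distance 1 in Ulam metric.
arXiv:2401.17235, 2024.

\bibitem[GLRS15]{GLRS15}
F.~G\"olo\u{g}lu, J.~Lember, A.-E. Riet, and V.~Skachek.
New bounds for permutation codes in Ulam metric.
In \emph{IEEE International Symposium on Information Theory}, 2015.

\bibitem[HS21]{HS21}
B.~Haeupler and A.~Shahrasbi.
Synchronization strings: Codes for insertions and deletions approaching the Singleton bound.
\emph{Journal of the ACM}, 68, 2021.

\bibitem[Iha81]{Iha81}
Y.~Ihara.
Some remarks on the number of rational points of algebraic curves over finite fields.
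\emph{Journal of the Faculty of Science, University of Tokyo, Section IA}, 28, 1981.

\bibitem[JMSB09]{JMSB09}
A.~Jiang, R.~Mateescu, M.~Schwartz, and J.~Bruck.
Rank modulation for flash memories.
\emph{IEEE Transactions on Information Theory}, 55, 2009.

\bibitem[JV04]{JV04}
T.~Jiang and A.~Vardy.
Asymptotic improvement of the Gilbert--Varshamov bound on the size of binary codes.
\emph{IEEE Transactions on Information Theory}, 50, 2004.

\bibitem[Lev92]{Lev92}
V.~I. Levenshtein.
On perfect codes in deletion and insertion metric.
\emph{Discrete Mathematics and Applications}, 2, 1992.

\bibitem[Sle65]{Sle65}
D.~Slepian.
Permutation modulation.
\emph{Proceedings of the IEEE}, 53, 1965.

\bibitem[Tho83]{Tho83}
C.~Thommesen.
The existence of binary linear concatenated codes with Reed--Solomon outer codes which asymptotically meet the Gilbert--Varshamov bound.
\emph{IEEE Transactions on Information Theory}, 29, 1983.

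\bibitem[TVZ82]{TVZ82}
M.~A. Tsfasman, S.~G. Vl\u{a}du\c{t}, and Th.~Zink.
Modular curves, Shimura curves, and Goppa codes, better than Varshamov--Gilbert bound.
\emph{Mathematische Nachrichten}, 109, 1982.

\bibitem[WNCV24]{WNCV24}
S.~Wang, T.~Nguyen, Y.~M. Chee, and V.~K. Vu.
Permutation and multi-permutation codes correcting multiple deletions.
arXiv:2406.16656, 2024.

\end{thebibliography}

\end{document}
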